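\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{a4wide}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ld}{\mathcal{L}^{d}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\aA}{\mathbb{A}}
\newcommand{\ap}{\mathrm{ap}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\BD}{\mathrm{BD}}
\newcommand{\ca}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{The endpoint Korn estimate in $\BV^{\mathcal A}$ without singular integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Caroccia's theorem that a map
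$u\in\BV^\A(\Omega)$ with integrable approximate gradient belongs to
$\BV(\Omega;V)$. We mollify $u$ at a scale that depends on the point and
apply Korn's inequality in $L^2(\R^d)$. The analytic tools are Plancherel's
theorem and the Hardy--Littlewood maximal inequality. The proof yields
\[
 |Du|(\Omega)\le\|\nabla_{\ap}u\|_{L^1(\Omega)}+C_{d,\A}\,|(\A u)^s|(\Omega)
\]
on every open set $\Omega$. It replaces $\C$-ellipticity by
$\R$-ellipticity, which is also necessary for the estimate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Korn's inequality bounds the gradient of a vector field by its symmetric
part in $L^p$ when $1<p<\infty$. Ornstein \cite{ornstein} showed that no
such bound holds in $L^1$, so that $\BD$ is strictly larger than $\BV$.
There are substitutes which allow exceptional sets or piecewise rigid
motions, see \cite{CCS,friedrich}. Recently Caroccia \cite{caroccia} found
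a substitute of a different kind: a $\BD$ map lies in $\BV$ as soon as its
approximate gradient is integrable, and the same is true when the symmetric
gradient is replaced by any first-order $\C$-elliptic operator. The purpose
of this note is to give a simpler proof of that result.

\medskip
Let $V,W$ be finite-dimensional Euclidean spaces and consider
\begin{equation}\label{eq:A}
 \A u=\sum_{j=1}^dA_j\partial_ju,\qquad A_j\in\operatorname{Lin}(V,W).
\end{equation}
The space $\BV^\A(\Omega)$, the two notions of ellipticity and the
approximate gradient $\nabla_{\ap}u$ are recalled in
Section~\ref{sec:prelim}. We write $(\A u)^s$ for the singular part of
$\A u$ with respect to Lebesgue measure. We prove the theorem in the
following form.

\begin{theorem}\label{thm:main}
Suppose that the operator \eqref{eq:A} is $\R$-elliptic, as is the case if
it is $\C$-elliptic. Let $\Omega\subset\R^d$ be any open set, and let
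$u\in\BV^\A(\Omega)$ be such that
$\nabla_{\ap}u\in L^1(\Omega;V\otimes\R^d)$. Then $u\in\BV(\Omega;V)$ and
\begin{equation}\label{eq:main}
 |Du|(\Omega)\le\int_\Omega|\nabla_{\ap}u|\,dx+C_{d,\A}\,|(\A u)^s|(\Omega),
\end{equation}
where $C_{d,\A}$ depends only on $d$ and $\A$.
\end{theorem}

Since $|(\A u)^s|\le|\A u|$, this contains \cite[Theorem~1.1]{caroccia}.
For $\C$-elliptic operators the two statements are equivalent, because the
bound $|D^su|\le C_{d,\A}|(\A u)^s|$ is deduced in \cite{caroccia} by
localization. Theorem~\ref{thm:main} also covers operators with
infinite-dimensional null-space, such as the trace-free symmetric gradient
in the plane. The assumption on $\A$ cannot be weakened further. Indeed,
suppose that $\sum_j\xi_jA_jv=0$ for some nonzero $\xi\in\R^d$ and
$v\in V$. Then $u=v\ca_{\{x\cdot\xi>0\}}$ satisfies $\A u=0$ and
$\nabla_{\ap}u=0$ on the unit ball, while $Du\ne0$.

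\medskip
The proof in \cite{caroccia} estimates the gradient of a null-space
polynomial on each cube of a grid. It rests on two groups of results. The
first consists of the Poincar\'e inequality in $\BV^\A$ and the
finite-dimensionality of the null-space of a $\C$-elliptic operator
\cite{BDGtrace}. The second gives a weak-$L^1$ bound for $\nabla_{\ap}u$,
through the potential representation in \cite{GR}, the differentiability
theorem for potentials of measures in \cite{ABC}, and the weak-$(1,1)$
estimate for singular integrals. None of these results is used here. We
need only Plancherel's theorem, the Hardy--Littlewood inequality, and
textbook properties of Sobolev and $\BV$ functions. The existence of
$\nabla_{\ap}u$ almost everywhere, known from \cite{hajlasz,ABC,GR}, is
obtained along the way.

\medskip
Our method belongs to the family of truncation arguments. Modifying a map
only where a maximal function is large is the idea behind the Lipschitz
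truncation of Acerbi and Fusco \cite{AF}. For $\BV$ maps see
\cite[Section~6.6.2]{EG} and \cite{BDGlip}. In the latter paper, as here,
the good set accounts for the absolutely continuous part of the derivative
and the bad set for the singular part. A truncation for the symmetric
gradient, based on Whitney cubes, is constructed in \cite{BC}. In place of
a Whitney covering we use convolution with a variable radius. This device
is also known: see M\"uller \cite{muller} and Gallenm\"uller
\cite{gallenmuller} for its use in truncation, and \cite{BPVS} for its use
with Sobolev maps into manifolds. Finally, balancing an $L^2$ bound at
height $\lambda$ against a set of measure $O(1/\lambda)$ goes back to
Calder\'on and Zygmund \cite{CZ}. What we add is the observation that these
ideas, together with the identity \eqref{eq:identities} below, prove
Theorem~\ref{thm:main} directly.

\subsection{Sketch of the proof}
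After a cut-off we may work on $\R^d$. Let $F_\lambda$ be the set where the
maximal function $M(\A u)$ is at most $\lambda$, and let $u_\lambda(x)$ be
the mollification of $u$ at scale $\dist(x,F_\lambda)$, evaluated at $x$.
By ellipticity, the derivative of a mollification with respect to its scale
is an average of $\A u$. Hence the chain rule gives
\[
 |\A u_\lambda|\lesssim\min\{M(\A u),\lambda\}.
\]
The right-hand side has $L^2$ norm $O(\lambda^{1/2})$, and by Plancherel's
theorem so does $\nabla u_\lambda$. The complement of $F_\lambda$ has
measure $O(\lambda^{-1})$, so the integral of $|\nabla u_\lambda|$ over it
is bounded independently of $\lambda$. On $F_\lambda$ we have
$u_\lambda=u$ and thus $\nabla u_\lambda=\nabla_{\ap}u$, which is
integrable by assumption. It remains to let $\lambda\to\infty$.

\subsection{AI content disclosure}
The argument and the text of this note were produced by a generative AI
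system, starting from the paper \cite{caroccia}.

\section{Preliminaries}\label{sec:prelim}

\subsection{General notation}
We write $\Ld$ for Lebesgue measure, $B_r(x)$ for open balls and $\ca_E$
for the characteristic function of $E$. Tensors carry the Euclidean norm.
The letter $C$ denotes constants depending only on $d$ and $\A$. For a
kernel $\theta$ and $t>0$ we put $\theta_t(x):=t^{-d}\theta(x/t)$. The
Fourier transform is $\widehat f(\xi):=\int e^{-ix\cdot\xi}f(x)\,dx$.

A measurable map $u$ has \emph{approximate gradient}
$\nabla_{\ap}u(x)=G\in V\otimes\R^d$ at $x$ if, for every $\tau>0$, the set
\[
 \{y:|u(y)-u(x)-G(y-x)|>\tau|y-x|\}
\]
has density zero at $x$. By Chebyshev's inequality, the $L^1$-differential
used in \cite{caroccia} is an approximate gradient in this sense. The weak
gradient of a $W^{1,1}_{\mathrm{loc}}$ map is its approximate gradient
almost everywhere \cite[Section~6.1]{EG}. Since almost every point of a
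measurable set $F$ is a density point, it follows that
\begin{equation}\label{eq:locality}
 v\in W^{1,1}_{\mathrm{loc}},\quad u=v\ \text{a.e. on }F
 \quad\Longrightarrow\quad
 \nabla_{\ap}u\ \text{exists and equals }\nabla v\ \text{a.e. on }F.
\end{equation}

\subsection{Maps of bounded $\A$-variation}
The space $\BV^\A(\Omega)$ consists of those $u\in L^1(\Omega;V)$ for which
the distribution $\A u$ is a finite $W$-valued measure on $\Omega$. The
symbol of $\A$ is $\aA[\xi]:=\sum_j\xi_jA_j$. One calls $\A$
\emph{$\R$-elliptic} if $\aA[\xi]$ is injective on $V$ for all
$\xi\in\R^d\setminus\{0\}$, and \emph{$\C$-elliptic} if it is injective on
$V+iV$ for all $\xi\in\C^d\setminus\{0\}$.

From now on $\A$ is $\R$-elliptic. Then the left inverse
\[
 \aA^\dagger[\xi]:=(\aA[\xi]^*\aA[\xi])^{-1}\aA[\xi]^*
\]
of the symbol is smooth, odd and homogeneous of degree $-1$ on
$\R^d\setminus\{0\}$. If $v\in L^1(\R^d;V)$ and $\A v$ is a finite measure
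or an $L^2$ function, then $\widehat{\A v}=i\aA[\xi]\widehat v$, and so
\begin{equation}\label{eq:inverse}
 \widehat v(\xi)=-i\,\aA^\dagger[\xi]\,\widehat{\A v}(\xi)
 \qquad\text{for a.e. }\xi.
\end{equation}
In particular $|\xi||\widehat v|\le C|\widehat{\A v}|$. When $\A v\in L^2$,
Plancherel's theorem therefore shows that $\nabla v\in L^2$ and gives
Korn's inequality
\begin{equation}\label{eq:korn}
 \|\nabla v\|_{L^2(\R^d)}\le C\|\A v\|_{L^2(\R^d)}.
\end{equation}

\section{Technical tools}

\subsection{The maximal function}
For a finite vector measure $\mu$ on $\R^d$ let
\[
 M\mu(z):=\sup_{r>0}\frac{|\mu|(B_r(z))}{\Ld(B_r(z))}.
\]
This function is lower semicontinuous and satisfies the Hardy--Littlewood
inequality
\begin{equation}\label{eq:HL}
 \tau\,\Ld(\{M\mu>\tau\})\le3^d|\mu|(\R^d)\qquad\text{for all }\tau>0,
\end{equation}
see \cite[7.2 and Theorem~7.4]{rudin}. It dominates convolutions with any
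Schwartz kernel $\theta$ in the usual way. If $|x-z|\le t$, then
$|\theta_t(x-y)|\le C_\theta\,t\,(t+|z-y|)^{-d-1}$ for all $y$, and summing
over dyadic annuli centred at $z$ gives
\begin{equation}\label{eq:domination}
 |\theta_t*\mu(x)|
 \le C_\theta'\sum_{k\ge0}2^{-k}\,\frac{|\mu|(B_{2^kt}(z))}{(2^kt)^d}
 \le C_\theta''\,M\mu(z).
\end{equation}

\begin{lemma}[Truncated maximal function]\label{lem:max}
For every $\lambda>0$ the function $m_\lambda:=\min\{M\mu,\lambda\}$
belongs to $L^2(\R^d)$, and
\[
 \limsup_{\lambda\to\infty}\frac1\lambda\int_{\R^d}m_\lambda^2\,dx
 \le4\cdot3^d\,|\mu^s|(\R^d).
\]
\end{lemma}

\begin{proof}
The function $h(\tau):=\tau\Ld(\{M\mu>\tau\})$ is bounded by \eqref{eq:HL},
and the layer-cake formula gives
$\int m_\lambda^2\,dx=2\int_0^\lambda h\,d\tau$. So it suffices to show
that $\limsup_{\tau\to\infty}h(\tau)\le2\cdot3^d|\mu^s|(\R^d)$. Write
$\mu=f\Ld+\mu^s$ and set $\nu_\tau:=|f|\ca_{\{|f|>\tau/2\}}\Ld+|\mu^s|$.
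Then $M\mu\le\tau/2+M\nu_\tau$, and \eqref{eq:HL} applied to $\nu_\tau$
yields
\[
 h(\tau)\le2\cdot3^d\,\nu_\tau(\R^d)\longrightarrow2\cdot3^d\,|\mu^s|(\R^d)
 \qquad\text{as }\tau\to\infty.\qedhere
\]
\end{proof}

\subsection{Differentiating a mollification with respect to its scale}
Fix a function $\varrho$ whose Fourier transform belongs to
$C_c^\infty(\R^d)$ and is real, even and equal to $1$ near the origin. Then
$\varrho$ is a real Schwartz function with $\int\varrho=1$.

\begin{lemma}\label{lem:moll}
Let $w\in\BV^\A(\R^d)$ and $\mu:=\A w$, and consider the smooth map
$U(x,t):=\varrho_t*w(x)$ on $\R^d\times(0,\infty)$. Then, with $\A$ acting
in the variable $x$,
\begin{gather}
 |\A U(x,t)|+|\partial_tU(x,t)|\le C\,M\mu(z)
 \qquad\text{whenever }|x-z|\le t,\label{eq:cone}\\
 \int_{\R^d}\sup_{0<t\le T}|U(x,t)-w(x)|\,dx\le C\,T\,|\mu|(\R^d)
 \qquad\text{for all }T>0.\label{eq:close}
\end{gather}
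\end{lemma}

\begin{proof}
Define a $\operatorname{Lin}(W,V)$-valued kernel $\psi$ by
\[
 \widehat\psi(\xi):=-i\,\bigl(\xi\cdot\nabla\widehat\varrho(\xi)\bigr)\,
 \aA^\dagger[\xi].
\]
Since $\nabla\widehat\varrho$ vanishes near the origin, $\widehat\psi$ is
smooth and compactly supported, so $\psi$ is a Schwartz function. By
\eqref{eq:inverse} and the homogeneity of $\aA^\dagger$,
\[
 \partial_t\bigl(\widehat\varrho(t\xi)\,\widehat w(\xi)\bigr)
 =\bigl(\xi\cdot(\nabla\widehat\varrho)(t\xi)\bigr)\,\widehat w(\xi)
 =\widehat\psi(t\xi)\,\widehat\mu(\xi).
\]
Inverting the Fourier transform, and recalling that $\A$ commutes with
convolution, we get
\begin{equation}\label{eq:identities}
 \partial_tU(\cdot,t)=\psi_t*\mu,\qquad \A U(\cdot,t)=\varrho_t*\mu.
\end{equation}
Now \eqref{eq:cone} follows from \eqref{eq:domination}.

As $t\downarrow0$ we have $U(\cdot,t)\to w$ in $L^1$, hence almost
everywhere along a sequence. For almost every $x$, the supremum in
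\eqref{eq:close} is therefore at most $\int_0^T|\partial_tU(x,t)|\,dt$. By
\eqref{eq:identities}, the integral of this quantity over $\R^d$ is at most
$T\|\psi\|_{L^1}|\mu|(\R^d)$.
\end{proof}

\section{Truncation of the $\A$-gradient}

We now let the scale be the distance from a sublevel set of the maximal
function.

\begin{proposition}[Truncation]\label{prop:trunc}
Let $w\in\BV^\A(\R^d)$ and $\mu:=\A w$. For $\lambda>0$ set
$F_\lambda:=\{M\mu\le\lambda\}$ and $m_\lambda:=\min\{M\mu,\lambda\}$.
There are maps $w_\lambda\in L^1(\R^d;V)$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
 \item $w_\lambda=w$ on $F_\lambda$;
 \item $w_\lambda\to w$ in $L^1(\R^d;V)$ as $\lambda\to\infty$;
 \item the distribution $\A w_\lambda$ is a function, and
 $|\A w_\lambda|\le C\,m_\lambda$ a.e. in $\R^d$.
\end{enumerate}
\end{proposition}

\begin{proof}
The set $F_\lambda$ is closed, and by \eqref{eq:HL} its complement has
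measure at most $3^d|\mu|(\R^d)/\lambda$. In particular
$F_\lambda\neq\emptyset$. Put $\delta(x):=\dist(x,F_\lambda)$. The ball
$B_{\delta(x)}(x)$ does not meet $F_\lambda$, so
\[
 \delta\le R_\lambda:=C\bigl(|\mu|(\R^d)/\lambda\bigr)^{1/d}.
\]
With $U$ as in Lemma~\ref{lem:moll} and $U(\cdot,0):=w$, define
\[
 w_\lambda(x):=U(x,\delta(x)).
\]
Then (a) is clear, and (b) holds because \eqref{eq:close} gives
$\|w_\lambda-w\|_{L^1}\le CR_\lambda|\mu|(\R^d)$.

To prove (c), let $\eps>0$, $\delta_\eps:=\max\{\delta,\eps\}$ and
$v_\eps(x):=U(x,\delta_\eps(x))$. Since $\delta_\eps$ is positive and
$1$-Lipschitz, $v_\eps$ is locally Lipschitz, and for almost every $x$
\[
 \A v_\eps(x)=(\A U)(x,\delta_\eps(x))
 +\aA[\nabla\delta_\eps(x)]\,(\partial_tU)(x,\delta_\eps(x)).
\]
By \eqref{eq:cone} it follows that $|\A v_\eps(x)|\le CM\mu(z)$ whenever
$|x-z|\le\delta_\eps(x)$. We may take $z=x$, and we may also take for $z$ a
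point of $F_\lambda$ nearest to $x$. Hence
\[
 |\A v_\eps|\le C\,m_\lambda\qquad\text{a.e. in }\R^d.
\]
The maps $v_\eps$ and $w_\lambda$ differ only where $\delta<\eps$, so
\eqref{eq:close} with $T=\eps$ gives
$\|v_\eps-w_\lambda\|_{L^1}\le C\eps|\mu|(\R^d)$. Letting
$\eps\downarrow0$, we obtain
$|\langle\A w_\lambda,\varphi\rangle|\le C\int m_\lambda|\varphi|\,dx$ for
all $\varphi\in C_c^\infty(\R^d;W)$, which is (c).
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Omega'\subset\subset\Omega$ be open, and choose
$\eta\in C_c^\infty(\Omega;[0,1])$ with $\eta=1$ on $\Omega'$. The map
$w:=\eta u$, extended by zero, belongs to $\BV^\A(\R^d)$, with
\[
 \mu:=\A w=\eta\,\A u+\aA[\nabla\eta]u\,\Ld.
\]
The last term is absolutely continuous, so
\begin{equation}\label{eq:sing}
 |\mu^s|(\R^d)\le|(\A u)^s|(\Omega).
\end{equation}
Take $F_\lambda$, $m_\lambda$ and $w_\lambda$ from
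Proposition~\ref{prop:trunc}. Since $m_\lambda\in L^2$, property (c) and
Korn's inequality \eqref{eq:korn} show that
$w_\lambda\in W^{1,1}_{\mathrm{loc}}(\R^d;V)$ and
$\|\nabla w_\lambda\|_{L^2}\le C\|m_\lambda\|_{L^2}$.

On $\Omega'\cap F_\lambda$ we have $w_\lambda=u$. By \eqref{eq:locality},
$\nabla_{\ap}u$ exists and equals $\nabla w_\lambda$ almost everywhere on
this set. (As $\Ld(\R^d\setminus F_\lambda)\to0$, this also shows that
$\nabla_{\ap}u$ exists almost everywhere for every $u\in\BV^\A(\Omega)$.)
Outside $F_\lambda$ we have $m_\lambda=\lambda$, so the Cauchy--Schwarz
inequality gives
\[
 \int_{\R^d\setminus F_\lambda}|\nabla w_\lambda|\,dx
 \le\frac1\lambda\int_{\R^d}m_\lambda|\nabla w_\lambda|\,dx
 \le\frac C\lambda\int_{\R^d}m_\lambda^2\,dx.
\]
Adding the two contributions, we find
\[
 \int_{\Omega'}|\nabla w_\lambda|\,dx
 \le\int_\Omega|\nabla_{\ap}u|\,dx
 +\frac C\lambda\int_{\R^d}m_\lambda^2\,dx.
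\]

Now let $\lambda\to\infty$. By (b), $w_\lambda\to u$ in $L^1(\Omega';V)$.
The variation is lower semicontinuous under $L^1$ convergence
\cite[Section~5.2.1]{EG}, so Lemma~\ref{lem:max} and \eqref{eq:sing} give
$u\in\BV(\Omega';V)$ and
\[
 |Du|(\Omega')\le\int_\Omega|\nabla_{\ap}u|\,dx+C\,|(\A u)^s|(\Omega).
\]
The constant does not depend on $\Omega'$ or $\eta$. Taking the supremum
over $\Omega'\subset\subset\Omega$, and recalling that
$u\in L^1(\Omega;V)$, we conclude that $u\in\BV(\Omega;V)$ and that
\eqref{eq:main} holds.
\end{proof}

\end{document}
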